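\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\THM}{\mathbb{T}_HM}
\newcommand{\Gx}{\mathcal{T}_HM_x}
\newcommand{\kg}{\mathbbm{k}}
\DeclareMathOperator{\Res}{Res}

\title{One cannot hear the dimension of a filtered manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

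\begin{document}
\maketitle

\begin{abstract}
The spectrum of a sub-Laplacian determines the homogeneous dimension $d_H$ of the underlying filtered manifold, which is the order at which the noncommutative residue first appears. We show that it determines neither the topological dimension nor whether the operator is elliptic: a homogeneous sub-Riemannian structure on $\Sp^3\times\Sp^2$ is isospectral to a Riemannian metric on $\Sp^3\times(\Sp^1)^3$. Moreover, a single spectrum is realized in every dimension that is possible in step at most two, with $O(d_H^{1/4})$ exceptions. This rests on a product formula for the heat trace of the frame bundle of an even-dimensional sphere. In the opposite direction, we prove that the abstract algebra of filtered pseudodifferential operators of order zero determines every equiregular distribution of step at least two up to diffeomorphism.
\end{abstract}

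\section{Introduction.}

The noncommutative residue of Wodzicki \cite{Wo} and Guillemin \cite{Gu} converts information about eigenvalues into local geometry. For the Laplacian of a closed Riemannian manifold, the first pole of the zeta function gives the dimension, and its residue gives the volume. The residue was extended to Heisenberg manifolds by Ponge \cite{Po} and to filtered manifolds by Dave and Haller \cite{DH}. Couchet and Yuncken \cite{CY} then described it, in the critical order, as a cocycle on the tangent groupoid $\THM$. This paper asks how much of the filtration can be recovered from the operators to which these residues apply.

\begin{definition}\label{def:sR}
A \emph{sub-Riemannian manifold} will mean a closed connected manifold $M$, with a smooth positive measure and a Euclidean subbundle $H\subset TM$, such that:
\begin{equation}
H^1=H,\qquad H^{j+1}=H^j+[H,H^j]
\end{equation}
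are subbundles and $H^r=TM$ for some $r$. The least such $r$ is the \emph{step}, and the rank of $H$ is the \emph{rank} of $M$. The homogeneous dimension and the sub-Laplacian are:
\begin{equation}
d_H=\sum_j j\,\mathrm{rk}(H^j/H^{j-1}),\qquad \Delta=\nabla_H^*\nabla_H,\quad\text{where }\nabla_Hf=df|_H.
\end{equation}
Two such manifolds are \emph{isospectral} if their sub-Laplacians have the same eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$, counted with multiplicity.
\end{definition}

Thus $M$ is a filtered manifold, and step one is the Riemannian case. The manifolds in Theorems \ref{thm:pairs} and \ref{thm:all} are homogeneous under their isometry groups and carry the invariant measure. For them $\Delta$ depends only on the metric, and in step one it is the Laplace--Beltrami operator.

Put $\Lambda=(1+\Delta)^{1/2}$ and $\zeta(z)=\sum_k(1+\lambda_k)^{-z}$. By \cite{DH}, the function $\zeta$ is meromorphic, its first pole is at $d_H/2$, and:
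\begin{equation}\label{eq:res}
\Res(\Lambda^{-j})=2\,\mathrm{res}_{z=j/2}\,\zeta(z),\qquad j\in\Z.
\end{equation}
For $j=d_H$ this number is the integral of the groupoidal residue density, see \cite[Section 5]{CY}. So the spectrum determines $d_H$. Does it also determine $\dim M$? Does it at least tell us whether $d_H=\dim M$, that is, whether $\Delta$ is elliptic? The earlier results closest to these questions are the following.

\begin{enumerate}
\item Weyl's law with exponent $d_H/2$ is due to M\'etivier \cite{Me}. Complete heat expansions are proved in \cite{DH,CHT}, and McDonald \cite{Mc} proved Connes' trace theorem on filtered manifolds.
\item Bauer, Furutani, Iwasaki and Laaroussi \cite{BFIL} constructed isospectral, non-homeomorphic sub-Riemannian nilmanifolds. They also found two nilmanifolds of different dimensions whose heat traces differ by $O(t^\infty)$ as $t\to0$. Hence the residues \eqref{eq:res} do not determine the dimension. This leaves open whether the spectrum does.
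\item Bauer, Han and Yang \cite{BHY} computed the heat traces of two-step sub-Laplacians on compact Lie groups, up to an exponentially small remainder.
\item Isospectral Riemannian manifolds have been constructed in many ways, see for instance \cite{Mi,Su,Sch,AYY}. By Weyl's law, they always have equal dimensions.
\end{enumerate}

We shall answer both questions in the negative. Like Milnor \cite{Mi}, we obtain isospectrality from identities between theta functions. For $q=e^{-t}\in(0,1)$, write:
\begin{equation}
Z_M(q)=\sum_kq^{\lambda_k},\qquad \varphi(q)=\sum_{n\in\Z}q^{n^2},\qquad \psi(q)=\sum_{n\geq0}q^{n(n+1)/2}.
\end{equation}

\begin{definition}\label{def:blocks}
Let $X_1,X_2,X_3$ be a left-invariant frame on $SU(2)=\Sp^3$ satisfying $[X_1,X_2]=X_3$ and its cyclic permutations. We denote by $\sS$ and $\sB$ the left-invariant structures with:
\begin{equation}
\Delta_{\sS}=-2(X_1^2+X_2^2),\qquad \Delta_{\sB}=-(X_1^2+X_2^2+2X_3^2).
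\end{equation}
Thus $\sS$ is the standard contact sphere and $\sB$ is a Riemannian Berger sphere. We denote by $\sR$ the round $2$-sphere of radius $\sqrt2$, and by $\sC$ the circle of length $2\pi$.
\end{definition}

Our starting point is that $\psi$ occurs as a factor in both a hypoelliptic and an elliptic heat trace. The following lemma is proved in Section \ref{sec:basic}.

\begin{lemma}\label{lem:key}
We have $Z_{\sC}=\varphi$, $\ Z_{\sS}=\psi^4$ and $Z_{\sB}=\psi\,Z_{\sR}$.
\end{lemma}

Our results are as follows.
\begin{enumerate}
\item A non-elliptic sub-Laplacian on $\Sp^3\times\Sp^2$ has exactly the same spectrum as a Laplace--Beltrami operator on $\Sp^3\times(\Sp^1)^3$, see Theorem \ref{thm:pairs}. The same theorem gives two isospectral \emph{Riemannian} manifolds, one simply connected and the other with fundamental group $\Z$. We know of no earlier example of either phenomenon.
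\item In step at most two, the spectrum can leave the growth vector almost completely undetermined. If $d_H=Q$, the rank $k$ must satisfy $\sqrt Q\leq k\leq Q$ and $k\equiv Q \bmod 2$, and the dimension is $(Q+k)/2$. Theorem \ref{thm:all} provides one spectrum which is realized for every such $k\geq\sqrt Q+22Q^{1/4}$.
\item The pseudodifferential calculus retains what the spectrum loses. In every step $r\geq2$, the abstract algebra $\boldsymbol{\Psi}^0_H(M)$ determines $(M,H)$ up to diffeomorphism. If a unitary operator intertwines both the sub-Laplacians and the calculi, then the manifolds are isometric. See Theorem \ref{thm:rigid}.
\end{enumerate}

Our constructions change the ranks of the first two layers of the filtration only. We do not know whether the spectrum determines the ranks of the higher layers, or whether a contact manifold can be isospectral to a Riemannian one.

\section{Basic properties of the heat trace on a filtered manifold.}\label{sec:basic}

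The function $Z_M$ determines the eigenvalues and their multiplicities, one after the other, by letting $q\to0$. So $M$ and $M'$ are isospectral if and only if $Z_M=Z_{M'}$.

The product $M\times M'$ is equipped with the orthogonal sum $H\oplus H'$ and the product measure. Its sub-Laplacian is $\Delta\otimes1+1\otimes\Delta'$. Ranks and homogeneous dimensions add, and the step is the larger of the two steps. For $c>0$, let $M[c]$ denote $M$ with its metric divided by $c$, so that its sub-Laplacian is $c\Delta$. Then:
\begin{equation}\label{eq:rules}
Z_{M\times M'}=Z_MZ_{M'},\qquad Z_{M[c]}(q)=Z_M(q^c).
\end{equation}

The spectra of $\sS$ and $\sB$ are classical \cite{Fo,Ta}. We recompute them to fix the normalizations. Throughout, $\N=\{0,1,2,\dots\}$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
The formula for $\sC$ is immediate, and spherical harmonics give:
\begin{equation}
Z_{\sR}(q)=\sum_{a\geq0}(2a+1)q^{a(a+1)/2}.
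\end{equation}
By the Peter--Weyl theorem, $L^2(SU(2))$ contains $2j+1$ copies of the representation of spin $j\in\frac12\N$. On this representation $-(X_1^2+X_2^2+X_3^2)=j(j+1)$, and $iX_3$ has the simple eigenvalues $k=-j,\dots,j$. The pair $(a,b)=(j+k,j-k)$ runs over $\N^2$. The corresponding joint eigenspace has dimension $a+b+1$, and on it:
\begin{equation}
\Delta_{\sS}=2ab+a+b,\qquad \Delta_{\sB}=\frac{a(a+1)}2+\frac{b(b+1)}2.
\end{equation}
Both eigenvalues are symmetric in $a$ and $b$, and $a+b+1$ is the average of $2a+1$ and $2b+1$. In both heat traces we may therefore replace the multiplicity $a+b+1$ by $2a+1$. For $\sB$ the double sum then factors as $Z_{\sR}\psi$.

For $\sS$, the equation $2ab+a+b=n$ means $(2a+1)(2b+1)=2n+1$. Hence:
\begin{equation}
Z_{\sS}(q)=\sum_{n\geq0}\Big(\sum_{d\mid 2n+1}d\Big)q^n.
\end{equation}
By Legendre's theorem on sums of four triangular numbers \cite[Chapter 3]{Be}, this series equals $\psi(q)^4$.
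\end{proof}

\section{Theta functions and Cauchy kernels}

We collect some classical identities, and then evaluate a determinant which will be needed in Section \ref{sec:growth}. Write $(a)_\infty=\prod_{n\geq0}(1-aq^n)$ and:
\begin{equation}
\vartheta_3(x)=\sum_{n\in\Z}q^{n^2}e^{inx},\qquad \vartheta_2(x)=\sum_{n\in\Z+\frac12}q^{n^2}e^{inx}.
\end{equation}
Put $\theta_2=\vartheta_2(0)=2q^{1/4}\psi(q^2)$, $\theta_3=\vartheta_3(0)=\varphi(q)$ and $\theta_4=\varphi(-q)$.

\begin{theorem}[Gauss, Jacobi, see {\cite[Chapter 1]{Be}, \cite[Chapters 2, 3]{BB}}]
We have:
\begin{gather}
\psi(q)^2=\varphi(q)\psi(q^2),\label{eq:dup}\\
\theta_3^4=\theta_2^4+\theta_4^4,\qquad (q)_\infty^3=\psi(q)\,\theta_4^2,\qquad q\frac{d}{dq}\log\frac{\theta_2}{\theta_3}=\frac{\theta_4^4}{4},\label{eq:jac}\\
\Theta(z):=\sum_{n\in\Z}(-1)^nq^{n^2/2}z^n=(q)_\infty(q^{1/2}z)_\infty(q^{1/2}/z)_\infty.\label{eq:triple}
\end{gather}
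\end{theorem}

\begin{theorem}[Kronecker, see {\cite[Section 1]{Hi}}]
If $q<|a|<1$ and $q<|b|<1$, then:
\begin{equation}\label{eq:kron}
\Big(\sum_{n,n'\geq0}-\sum_{n,n'<0}\Big)a^nb^{n'}q^{nn'}
=\frac{(q)_\infty^2\,(ab)_\infty\,(q/ab)_\infty}{(a)_\infty(q/a)_\infty(b)_\infty(q/b)_\infty}.
\end{equation}
\end{theorem}

Let $I$ be the set of pairs $(l,k)\in(\N+\frac12)\times\Z$ with $|k|<l$. Since $l^2-k^2\geq l/2$ on $I$, the series:
\begin{equation}
F(x,y)=\sum_{(l,k)\in I}q^{l^2-k^2}\sin(lx)\cos(ky),\qquad
\mu_{ab}=\sum_{(l,k)\in I}l^{2a+1}k^{2b}q^{l^2-k^2}
\end{equation}
converge absolutely, and $F$ is real analytic.

\begin{lemma}\label{lem:F}
With $N(x)=q^{1/4}(q)_\infty^4(qe^{ix})_\infty(qe^{-ix})_\infty\sin(x/2)$, we have:
\begin{equation}
F(x,y)=\frac{N(x)\,\vartheta_3(x)\vartheta_3(y)}{\vartheta_3(x)^2\vartheta_3(y)^2-\vartheta_2(x)^2\vartheta_2(y)^2}.
\end{equation}
\end{lemma}

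\begin{proof}
Set $z=e^{i(x+y)/2}$ and $w=e^{i(x-y)/2}$, and apply \eqref{eq:kron} with $a=q^{1/2}z$ and $b=q^{1/2}w$. Define $l,k$ by $l+k=n+\frac12$ and $l-k=n'+\frac12$. The general term on the left is then:
\begin{equation}
q^{-1/4}e^{-ix/2}\,q^{l^2-k^2}e^{i(lx+ky)}.
\end{equation}
The first sum runs over $\tilde I=\{(l,k): l\pm k\in\N+\frac12\}$ and the second over $-\tilde I$. The set $\tilde I$ is invariant under $k\mapsto-k$. On the right we use \eqref{eq:triple} and $(e^{-ix})_\infty=2ie^{-ix/2}\sin(x/2)(qe^{-ix})_\infty$. We obtain:
\begin{equation}\label{eq:Ftilde}
\sum_{(l,k)\in\tilde I}q^{l^2-k^2}\sin(lx)\cos(ky)=\frac{N(x)}{\Theta(z)\Theta(w)}.
\end{equation}
In the double series for $\Theta(z)\Theta(w)$, take the half-sum and half-difference of the two indices as new indices. They are both in $\Z$ or both in $\Z+\frac12$, which gives:
\begin{equation}
\Theta(z)\Theta(w)=\vartheta_3(x)\vartheta_3(y)-\vartheta_2(x)\vartheta_2(y).
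\end{equation}
Now average \eqref{eq:Ftilde} over $y$ and $y+2\pi$. On the left, only the terms with $k\in\Z$ survive, and these are the terms indexed by $I$. On the right, the translation fixes $\vartheta_3(y)$ and changes the sign of $\vartheta_2(y)$. The formula follows.
\end{proof}

The idea of the next proof, which is to obtain powers of $\psi$ as confluent limits of elliptic Cauchy determinants, is Rosengren's \cite{Ro}. As a $q$-series identity, the lemma is a relative of the formulas for sums of triangular numbers conjectured by Kac and Wakimoto \cite{KW} and proved by Milne \cite{Ml} and Zagier \cite{Za}.

\begin{lemma}\label{lem:det}
For every $s\geq1$ there is a constant $c_s\neq0$, independent of $q$, such that:
\begin{equation}
\det(\mu_{ab})_{0\leq a,b<s}=c_s\,q^{s(2s-1)/4}\,\varphi(q)^{2s}\,\psi(q)^{2s(2s-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $F(x,y)=xK(x^2,y^2)$ with $K(u,v)=\sum K_{ab}u^av^b$. Then:
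\begin{equation}
K_{ab}=\frac{(-1)^{a+b}}{(2a+1)!\,(2b)!}\,\mu_{ab},
\end{equation}
so it suffices to compute $\det(K_{ab})_{0\leq a,b<s}$. By Lemma \ref{lem:F}, there are functions $f,g,h$, analytic near $0$, such that:
\begin{equation}
K(u,v)=\frac{f(u)g(v)}{1-h(u)h(v)},\qquad h(x^2)=\frac{\vartheta_2(x)^2}{\vartheta_3(x)^2}.
\end{equation}
Let $V$ be the Vandermonde determinant in $s$ variables. Cauchy's determinant formula gives:
\begin{equation}
\frac{\det\big(K(u_i,v_j)\big)}{V(u)V(v)}
=\frac{\prod_if(u_i)g(v_i)}{\prod_{i,j}\big(1-h(u_i)h(v_j)\big)}\cdot\frac{V(h(u))\,V(h(v))}{V(u)\,V(v)}.
\end{equation}
When all the $u_i$ and $v_j$ tend to $0$, the left side tends to $\det(K_{ab})$. Therefore:
\begin{equation}\label{eq:confluent}
\det(K_{ab})=\frac{f(0)^sg(0)^sh'(0)^{s(s-1)}}{(1-h(0)^2)^{s^2}}
=K_{00}^s\Big(\frac{h'(0)}{1-h(0)^2}\Big)^{s(s-1)}.
\end{equation}
We evaluate the two factors. Since $N'(0)=\frac12q^{1/4}(q)_\infty^6$, Lemma \ref{lem:F} and \eqref{eq:jac} give:
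\begin{equation}
K_{00}=N'(0)\,\theta_3^2/\theta_4^4=\tfrac12q^{1/4}\varphi^2\psi^2.
\end{equation}
Next, $\vartheta_i(x)=\theta_i-\frac{x^2}{2}\,q\frac{d}{dq}\theta_i+O(x^4)$ for $i=2,3$. Hence \eqref{eq:jac} gives $h'(0)=-h(0)\theta_4^4/4$ and $1-h(0)^2=\theta_4^4/\theta_3^4$. Using \eqref{eq:dup}, we get:
\begin{equation}
\frac{h'(0)}{1-h(0)^2}=-\tfrac14\theta_2^2\theta_3^2=-q^{1/2}\psi^4.
\end{equation}
Substituting in \eqref{eq:confluent} proves the lemma.
\end{proof}

\section{A sub-Riemannian spectrum coincides with a Riemannian spectrum}

\begin{theorem}\label{thm:pairs}
Each of the following is a pair of isospectral homogeneous manifolds.
\begin{enumerate}
\item $\sS\times\sR[4]$, of dimension $5$ and step $2$, and the Riemannian manifold $\sB[4]\times\sC\times\sC\times\sC[2]$, of dimension $6$.
\item $\sS\times\sR^4$, of dimension $11$ and step $2$, and the Riemannian manifold $\sB^4$, of dimension $12$. Both are simply connected.
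\item The Riemannian manifolds $\sB\times\sB\times\sR[2]$ and $\sR\times\sR\times\sB[2]\times\sC$. The first is simply connected and the second has fundamental group $\Z$.
\end{enumerate}
In particular, the spectrum of a sub-Laplacian determines neither the dimension of the manifold nor whether the operator is elliptic.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:key} and \eqref{eq:rules} throughout. Two applications of \eqref{eq:dup} give $\psi(q)^4=\varphi(q)^2\varphi(q^2)\psi(q^4)$. Therefore:
\begin{equation}
Z_{\sS}(q)Z_{\sR}(q^4)=\varphi(q)^2\varphi(q^2)\,\psi(q^4)Z_{\sR}(q^4)=\varphi(q)^2\varphi(q^2)Z_{\sB}(q^4),
\end{equation}
which proves the first assertion. The second is the identity $\psi^4Z_{\sR}^4=Z_{\sB}^4$. For the third, \eqref{eq:dup} gives:
\begin{equation}
Z_{\sB}(q)^2Z_{\sR}(q^2)=Z_{\sR}(q)^2\varphi(q)\psi(q^2)Z_{\sR}(q^2)=Z_{\sR}(q)^2\varphi(q)Z_{\sB}(q^2).\qedhere
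\end{equation}
\end{proof}

The common heat trace of the first pair begins with $1+4q+6q^2+8q^3+16q^4+24q^5$, and is asymptotic to $\pi^2/(8t^3)$ as $t\to0$. Thus $\Res(\Lambda^{-6})=\pi^2/8$ on both sides. On one side this is the residue of a five-dimensional Heisenberg manifold, and on the other it is Wodzicki's residue in dimension six.

\begin{remark}
Multiplying the first pair by an arbitrary sub-Riemannian manifold gives isospectral manifolds of different dimensions in every step $r\geq2$.
\end{remark}

\section{The spectrum and the growth vector}\label{sec:growth}

We now measure how far the dimension can vary within one isospectral class. Suppose that $M$ has step at most two, rank $k$ and dimension $k+c$. Then $d_H=k+2c$. The Levi bracket $\wedge^2H\to TM/H$ is onto, so $c\leq\binom k2$. It follows that:
\begin{equation}\label{eq:necessary}
\sqrt{d_H}\leq k\leq d_H,\qquad k\equiv d_H \bmod 2,\qquad \dim M=\frac{d_H+k}{2}.
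\end{equation}
To approach the lower bound we need manifolds whose osculating groups are free of step two.

\begin{definition}
Let $E_{ij}=e_ie_j^T-e_je_i^T$, for $0\leq i<j\leq m$, be the standard basis of $\mathfrak{so}(m+1)$. We denote by $\sF_m$ the group $SO(m+1)$ with the left-invariant sub-Riemannian structure for which $E_{01},\dots,E_{0m}$ is an orthonormal frame of $H$.
\end{definition}

This is the oriented frame bundle of the unit sphere $\Sp^m$, with the horizontal bundle of the Levi-Civita connection. Since $[E_{0i},E_{0j}]=-E_{ij}$, it has rank $m$, dimension $m+\binom m2$ and homogeneous dimension $m^2$.

\begin{theorem}\label{thm:frame}
For every even $m\geq2$:
\begin{equation}
Z_{\sF_m}=\varphi^{m}\,\psi^{m(m-1)}.
\end{equation}
\end{theorem}

\begin{proof}
Write $m=2s$. The sub-Laplacian is the Casimir operator of $SO(2s+1)$ minus that of $SO(2s)$, both acting through the right regular representation. We use the Weyl dimension formula and the classical branching rule, see \cite[Sections 7.1, 8.1]{GW}.

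Label each irreducible representation by its highest weight plus the half-sum of the positive roots. For $SO(2s+1)$ the labels are the sequences $l_1>\dots>l_s$ in $\N+\frac12$. For $SO(2s)$ they are the integer sequences $k_1>\dots>k_{s-1}>|k_s|$. Up to constant factors, the dimensions are:
\begin{equation}
d_l=\det(l_i^{2a+1}),\qquad d'_k=\det(k_j^{2b}),\qquad 1\leq i,j\leq s,\quad 0\leq a,b<s.
\end{equation}
The representation $k$ occurs in $l$ if and only if:
\begin{equation}\label{eq:interlace}
l_1>k_1>l_2>\dots>l_s>|k_s|,
\end{equation}
and then it occurs once. On this component the sub-Laplacian equals $|l|^2-|k|^2-\beta$, where:
\begin{equation}
\beta=\sum_{j=0}^{s-1}\big((j+\tfrac12)^2-j^2\big)=\frac{s(2s-1)}4.
\end{equation}
By the Peter--Weyl theorem, $q^\beta Z_{\sF_m}$ is a constant multiple of $\sum d_l\,d'_k\,q^{|l|^2-|k|^2}$, summed over \eqref{eq:interlace}.

Put $w(0)=1$ and $w(n)=2$ for $n>0$. We may restrict the sum to $k_s\geq0$ if we insert the factor $w(k_s)=2^{1-s}\prod_jw(k_j)$.

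For arbitrary $l_1>\dots>l_s$ and $k_1>\dots>k_s\geq0$, the indicator function of \eqref{eq:interlace} is $\det(\mathbbm{1}_{l_i>k_j})$. Indeed, row $i$ of this matrix consists of zeros followed by $n_i$ ones, where $n_1\geq\dots\geq n_s$. The determinant vanishes unless the $n_i$ are distinct and positive. In that case $n_i=s+1-i$, which is \eqref{eq:interlace}, and the determinant is $1$.

Consequently $q^\beta Z_{\sF_m}$ is a constant multiple of:
\begin{equation}
\sum_{l_1>\dots>l_s}\ \sum_{k_1>\dots>k_s\geq0}\det(l_i^{2a+1})\,\det\big(\mathbbm{1}_{l_i>k_j}\,w(k_j)\,q^{l_i^2-k_j^2}\big)\,\det(k_j^{2b}).
\end{equation}
The series $\mu_{ab}$ converge absolutely, so we may apply the Cauchy--Binet formula twice. It shows that this sum is $\det(\mu_{ab})_{0\leq a,b<s}$. By Lemma \ref{lem:det}, $Z_{\sF_m}$ is a constant multiple of $\varphi^m\psi^{m(m-1)}$. Both functions tend to $1$ as $q\to0$, so they are equal.
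\end{proof}

For example, the ten-dimensional group $\sF_4=SO(5)$ is isospectral to the thirteen-dimensional product $\sS\times\sS\times\sS\times\sC^4$. To treat all ranks at once, we need to absorb an arbitrary power of $\psi$ into a Riemannian factor, and to realize an arbitrary corank with frame bundles of small total rank.

\begin{lemma}\label{lem:absorb}
Let $J\geq1$ and $P_J(q)=\prod_{j=0}^{J-1}Z_{\sR}(q^{2^j})$. For each integer $0\leq e<2^J$, there is a homogeneous Riemannian manifold $Y_e$ of dimension $e+2J$ such that $Z_{Y_e}=\psi^eP_J$.
\end{lemma}

\begin{proof}
By \eqref{eq:dup} and induction on $j$:
\begin{equation}
\psi(q)^{2^j}=\psi(q^{2^j})\prod_{i=0}^{j-1}\varphi(q^{2^i})^{2^{j-1-i}}.
\end{equation}
The product on the right is the heat trace of a flat torus $T_j$ of dimension $2^j-1$. By Lemma \ref{lem:key}, the manifold $\sB[2^j]\times T_j$, of dimension $2^j+2$, has heat trace $\psi(q)^{2^j}Z_{\sR}(q^{2^j})$. Let $Y_e$ be the product over $0\leq j<J$ of $\sB[2^j]\times T_j$ if $2^j$ occurs in the binary expansion of $e$, and of $\sR[2^j]$ otherwise.
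\end{proof}

\begin{lemma}\label{lem:greedy}
Let $Q\geq1$. Every integer $0\leq c\leq Q/2$ can be written as $c=\sum_i\binom{m_i}{2}$, with even integers $m_i\geq2$ such that:
\begin{equation}
\sum_im_i\leq\sqrt Q+1+12Q^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(c)$ be the least possible value of $\sum m_i$, so that $\gamma(0)=0$. For $c\geq1$, let $m$ be the largest even integer with $\binom m2\leq c$, and put $c'=c-\binom m2$. Then $c'\leq2m$ and $\gamma(c)\leq m+\gamma(c')$.

We first show by induction that $\gamma(c)\leq6\sqrt c$. If $c\leq5$, take all the $m_i$ equal to $2$. If $c\geq6$, then $m\geq4$ and $c'\leq c\leq m^2$, so that:
\begin{equation}
6(\sqrt c-\sqrt{c'})=\frac{3m(m-1)}{\sqrt c+\sqrt{c'}}\geq\frac{3(m-1)}{2}\geq m.
\end{equation}
This completes the induction. We deduce that $\gamma(c)\leq m+6\sqrt{2m}$ for all $c\geq1$. Finally, $m(m-1)\leq Q$ implies $m\leq\sqrt Q+1\leq2\sqrt Q$.
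\end{proof}

\begin{theorem}\label{thm:all}
Let $Q$ be a positive integer. For the integers $k$ satisfying:
\begin{equation}\label{eq:range}
\sqrt Q+22Q^{1/4}\leq k\leq Q,\qquad k\equiv Q\bmod2,
\end{equation}
there exist mutually isospectral homogeneous sub-Riemannian manifolds $M_k$ of step at most two, where $M_k$ has rank $k$, dimension $(Q+k)/2$ and homogeneous dimension $Q$. The manifold with $k=Q$ is Riemannian.
\end{theorem}

\begin{proof}
We may assume that the range \eqref{eq:range} is not empty. Put:
\begin{equation}
a=\lceil\sqrt Q+1+12Q^{1/4}\rceil,\qquad J=\lceil\log_2Q\rceil.
\end{equation}
Since $2\log_2Q\leq5Q^{1/4}$, we have $a+2J\leq\sqrt Q+22Q^{1/4}$. Given $k$ as in \eqref{eq:range}, put $c=(Q-k)/2$ and $e=k-a-2J$. Then $0\leq e<Q\leq2^J$. Choose the $m_i$ as in Lemma \ref{lem:greedy}, and set:
\begin{equation}
M_k=\Big(\prod_i\sF_{m_i}\Big)\times\sC^{\,a-\sum m_i}\times Y_e.
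\end{equation}
Its rank is $a+e+2J=k$ and its dimension is $k+c$, so its homogeneous dimension is $Q$. By Theorem \ref{thm:frame} and Lemma \ref{lem:absorb}:
\begin{equation}
Z_{M_k}=\varphi^a\,\psi^{2c+e}P_J=\varphi^a\,\psi^{Q-a-2J}P_J.
\end{equation}
This does not depend on $k$.
\end{proof}

Comparing with \eqref{eq:necessary}, we see that at most $11Q^{1/4}+1$ of the roughly $Q/2$ possible growth vectors are missing from this one isospectral class.

\section{The pseudodifferential algebra determines the filtration}

In the classical calculus, conjugation by an invertible elliptic Fourier integral operator is an isomorphism of algebras, and it need not correspond to any map of the underlying manifolds. See Duistermaat and Singer \cite{DS} for the converse. We shall see that the situation changes as soon as the osculating groups $\Gx$ are non-abelian.

Let $M$ be any sub-Riemannian manifold as in Definition \ref{def:sR}. Write $\Psi^m=\boldsymbol{\Psi}^m_H(M)$, $m\in\Z$, for the scalar calculus of van Erp and Yuncken. We use the following facts from \cite{EY} and \cite[Section 3]{DH2}.

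\begin{enumerate}
\item The $\Psi^m$ form a filtered $*$-algebra which admits asymptotic sums, and $\bigcap_m\Psi^m$ is the ideal of smoothing operators. Operators of order $0$ are bounded on $L^2$, and those of order $-1$ are compact. Moreover $\Lambda^m\in\Psi^m$ by \cite[Theorem 2]{DH}, so that $\Psi^m=\Psi^0\Lambda^m$.
\item The kernel of $P\in\Psi^m$ extends to a fibred distribution $\kg$ on $\THM$ which is essentially homogeneous for the Debord--Skandalis action. The cosymbol $\sigma^m(P)$ is $\kg|_{t=0}$ modulo smooth densities. It is multiplicative for convolution, and it vanishes if and only if $P\in\Psi^{m-1}$.
\item For $P\in\Psi^0$, the cosymbol at $x$ agrees, modulo a smooth function, with a unique distribution $\kappa_x$ on $\Gx$ which is homogeneous of degree $-d_H$ and smooth away from the identity. The $\kappa_x$ depend smoothly on $x$ and form the leading term of the kernel expansion of $P$.
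\end{enumerate}

If every $\kappa_x$ is supported at the identity, then by homogeneity it is a multiple $f(x)$ of the Dirac mass. In that case $P-f\in\Psi^{-1}$, with $f\in C^\infty(M)$.

\begin{lemma}\label{lem:order}
Every algebra isomorphism $\Phi:\boldsymbol{\Psi}^0_H(M)\to\boldsymbol{\Psi}^0_{H'}(M')$ maps $\boldsymbol{\Psi}^m_H(M)$ onto $\boldsymbol{\Psi}^m_{H'}(M')$ for all $m\leq0$.
\end{lemma}

\begin{proof}
Since $\Psi^{-j}=(\Psi^{-1})^j$, it suffices to characterize $\Psi^{-1}$ algebraically. Let $\mathcal F$ be the ideal of smoothing operators of finite rank. If $A\in\Psi^0$ is non-zero, every rank one element of $\mathcal F$ has the form $R_1AR_2$ with $R_1,R_2\in\mathcal F$. So $\mathcal F$ is the smallest non-zero two-sided ideal of $\Psi^0$. We claim that $A\in\Psi^0$ lies in $\Psi^{-1}$ if and only if $1-BA$ is invertible modulo $\mathcal F$ for every $B\in\Psi^0$.

If $A\in\Psi^{-1}$, an asymptotic Neumann series inverts $1-BA$ modulo smoothing operators. Any smoothing operator is congruent modulo $\mathcal F$ to a smoothing operator $R$ with $\|R\|<1$, and $(1+R)^{-1}=1-R+R(1+R)^{-1}R$ lies in $\Psi^0$. So $1-BA$ is invertible modulo $\mathcal F$.

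Conversely, taking $B=cA^*$ shows that $1-cA^*A$ is Fredholm for every scalar $c$, so $A$ is compact. Let $u,v\in C_c^\infty(\Gx)$ have disjoint supports. Using the dilations $\delta_t$, put $u_t=t^{-d_H/2}u\circ\delta_t^{-1}$, define $v_t$ likewise, and transport both to $M$ by an exponential chart centred at $x$. They tend weakly to zero in $L^2$ as $t\to0$, so $\langle Au_t,v_t\rangle\to0$. By the kernel expansion, this limit is the pairing of $v$ with the convolution of $u$ by $\kappa_x$. Hence each $\kappa_x$ is supported at the identity, and $A-f\in\Psi^{-1}$ for some function $f$. Multiplication by $f$ is then compact, so $f=0$.
\end{proof}

We shall need the value of the cosymbol on one-dimensional representations. Each $\xi\in H_x^*$ determines a homomorphism $\ell_\xi:\Gx\to\R$. For real $f\in C^\infty(M)$, the function $(y,x,t)\mapsto(f(x)-f(y))/t$ extends smoothly to $\THM$ and is homogeneous for the Debord--Skandalis action. We fix the sign of $\ell$ so that its restriction to $t=0$ is $\ell_{\nabla_Hf}$. Multiplying $\kg$ by this function shows that, for $P\in\Psi^m$:
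\begin{equation}\label{eq:comm}
[P,f]\in\Psi^{m-1},\qquad\sigma^{m-1}([P,f])=\ell_{\nabla_Hf}\,\sigma^m(P).
\end{equation}

The smooth function $\xi\mapsto\langle\kg|_{(x,\cdot,0)},e^{i\ell_\xi}\rangle$ on $H_x^*$ is homogeneous of degree $m$ modulo Schwartz functions. For $|\xi|\geq1$ it is therefore the sum of a Schwartz function and a unique smooth homogeneous function $a^m_P(x,\xi)$, see \cite[Theorem 2.1]{CY2}. The function $a^m_P$ depends only on $\sigma^m(P)$. As $e^{i\ell_\xi}$ is a character, we have $a^{m+m'}_{PP'}=a^m_Pa^{m'}_{P'}$. In particular $a^{m-1}_{[P,R]}=0$ for $R\in\Psi^{-1}$. Combining this with \eqref{eq:comm}, we get:
\begin{equation}\label{eq:abelian}
a^{m-1}_{[P,\,f+R]}=-i\,\partial_{\nabla_Hf}\,a^m_P,\qquad R\in\Psi^{-1},
\end{equation}
where $\partial_\eta$ is the derivative with respect to $\xi$ in the direction $\eta$. Note also that $a^0_f=f$, $a^2_\Delta=|\xi|^2$ and $a^{-2}_{\Lambda^{-2}}=|\xi|^{-2}$.

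\begin{lemma}\label{lem:centre}
Let $\mathcal Z$ be the set of $A\in\Psi^0$ such that $[A,\Psi^m]\subset\Psi^{m-1}$ for all $m\leq0$. If $M$ has step one, then $\mathcal Z=\Psi^0$. If $M$ has step at least two, then:
\begin{equation}
\mathcal Z=C^\infty(M)\oplus\Psi^{-1}\neq\Psi^0.
\end{equation}
\end{lemma}

\begin{proof}
In step one the convolution of cosymbols is commutative, so $\mathcal Z=\Psi^0$. Suppose that the step is at least two. By \eqref{eq:comm}, $\mathcal Z$ contains $C^\infty(M)\oplus\Psi^{-1}$.

Let $A\in\mathcal Z$ and let $X$ be a section of $H$. Then $[A,\Lambda]=-\Lambda[A,\Lambda^{-1}]\Lambda\in\Psi^0$, and so:
\begin{equation}
[A,X]=[A,X\Lambda^{-1}]\Lambda+X\Lambda^{-1}[A,\Lambda]\in\Psi^0.
\end{equation}
Thus $\sigma^1([A,X])=0$. Let $X^L$ and $X^R$ be the left and right invariant vector fields on $\Gx$ determined by $X(x)$. We have shown that $(X^L-X^R)\kappa_x$ is smooth. It is also homogeneous of negative degree, so it is zero. Since $H_x$ generates the osculating Lie algebra, $\kappa_x$ is invariant under conjugation.

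Suppose that $\exp Y\in\Gx$ is not central, and choose $Y'$ with $[Y',Y]\neq0$. Then $\tau\mapsto e^{\tau\,\mathrm{ad}Y'}Y$ is a non-constant polynomial curve, so the conjugacy class of $\exp Y$ is unbounded. But $\kappa_x$ tends to zero at infinity, so $\kappa_x(\exp Y)=0$. The group is non-abelian, so its non-central elements are dense. Hence $\kappa_x$ is supported at the identity, and $A\in C^\infty(M)\oplus\Psi^{-1}$.

Finally, $H$ has rank at least two. So for $P=X^2\Lambda^{-2}$ and $X(x)\neq0$, the function $a^0_P=-\xi(X)^2/|\xi|^2$ is not constant in $\xi$. Therefore $P\notin\mathcal Z$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $(M,H)$ and $(M',H')$ be sub-Riemannian manifolds, with $M$ of step at least two.
\begin{enumerate}
\item For every isomorphism of complex algebras $\Phi:\boldsymbol{\Psi}^0_H(M)\to\boldsymbol{\Psi}^0_{H'}(M')$, there is a diffeomorphism $\phi:M\to M'$ such that $\phi_*H=H'$ and:
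\begin{equation}\label{eq:phi}
\Phi(f)-f\circ\phi^{-1}\in\boldsymbol{\Psi}^{-1}_{H'}(M'),\qquad f\in C^\infty(M).
\end{equation}
\item If $\Phi$ is conjugation by a unitary $W:L^2(M)\to L^2(M')$ with $W\Delta=\Delta'W$, then $\phi$ is an isometry.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:order}, $\Phi$ maps $\mathcal Z$ onto the corresponding subalgebra for $M'$. By Lemma \ref{lem:centre}, $M'$ also has step at least two, and $\Phi$ induces an isomorphism $C^\infty(M)\to C^\infty(M')$. Every such isomorphism comes from a diffeomorphism $\phi$. This gives \eqref{eq:phi}. Write $f'=f\circ\phi^{-1}$.

Let $f$ be a real function with $\nabla_Hf(x)=0$. Let $f_1,\dots,f_n$ be the coordinates of an embedding of $M$ in $\R^n$. Their horizontal differentials define a surjective bundle map $M\times\R^n\to H^*$. Using a splitting of this map, we write $\nabla_Hf=\sum_ig_i\nabla_Hf_i$ with $g_i(x)=0$. Put $P=\Phi^{-1}((\Lambda')^{-2})\in\Psi^{-2}$. By \eqref{eq:comm}:
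\begin{equation}
[P,f]-\sum_ig_i[P,f_i]\in\Psi^{-4}.
\end{equation}
Apply $\Phi$ and evaluate $a^{-3}$ at $\phi(x)$. The terms involving the $g_i$ vanish there. By \eqref{eq:abelian}, we are left with $\partial_\eta|\xi|^{-2}=0$ for all $\xi\neq0$, where $\eta=\nabla_{H'}f'(\phi(x))$. Hence $\eta=0$.

So $\phi$ carries the annihilator of $H$ into that of $H'$. The same argument for $\Phi^{-1}$ gives the reverse inclusion, which proves the first assertion.

For the second, note that $W\Lambda=\Lambda'W$. Conjugation by $W$ therefore maps $\Psi^m=\Psi^0\Lambda^m$ onto $\boldsymbol{\Psi}^m_{H'}(M')$ for every $m\in\Z$. For real $f$ we have $[[\Delta,f],f]=-2|\nabla_Hf|^2$, and so:
\begin{equation}
[[\Delta',\Phi(f)],\Phi(f)]=-2\,\Phi(|\nabla_Hf|^2).
\end{equation}
Evaluate $a^0$ on both sides, using \eqref{eq:abelian} twice on the left. We obtain:
\begin{equation}
|\nabla_{H'}f'|^2=|\nabla_Hf|^2\circ\phi^{-1}.
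\end{equation}
This holds for all real $f$, so $\phi$ is an isometry.
\end{proof}

\end{document}
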